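# Third family quasi-Yukawa unification without a scan: NLSP gluino up to 6 TeV and Higgsino dark matter after LZ

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $t$-$b$-$\tau$ quasi-Yukawa unification (QYU), $y_t:y_b:y_\tau=(1+C):(1-C):(1+3C)$, in the supersymmetric $SU(4)_c\times SU(2)_L\times SU(2)_R$ model with broken left-right symmetry. Scans of this model found NLSP gluinos between 1.3 and 2.5 TeV. Using one-loop renormalization group equations and $\tan\beta$-enhanced threshold corrections, we prove that QYU does not restrict the gaugino and Higgsino masses. Every choice of $M_1$ and of positive $M_2$, $M_3$, $\mu$ and $m_A$, all at most $M$ in magnitude, is realized with $0<C<0.2$, radiative electroweak breaking and stop masses $2M$ and $4M$. Together with published relic density calculations and a leading-logarithm estimate of the Higgs boson mass, this extends the NLSP gluino solutions to about 6 TeV. We also give in closed form the gaugino masses for which a Higgsino obeys a given limit on tree-level scattering. A thermal Higgsino then requires $M_2\gtrsim3.7$ TeV, and QYU admits solutions with a cross-section five times below the LZ limit.

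## 1 Introduction

Supersymmetry provides gauge coupling unification, a calculable Higgs boson mass and a dark matter (DM) candidate, the lightest supersymmetric particle (LSP). If the Minimal Supersymmetric Standard Model (MSSM) is embedded in $SU(4)_c\times SU(2)_L\times SU(2)_R$ (422) [1], the third family Yukawa couplings can unify as well [2]. A larger Higgs sector deforms this equality into QYU [3].

Shafi, Tiwari and Ün [4] scanned the 422 model with QYU, allowing the soft terms to break left-right symmetry. Their solutions include Higgsino DM near 1 TeV and a gluino of 1.3–2.5 TeV as the next-to-lightest sparticle (NLSP). With exact Yukawa unification the NLSP gluino has been found up to 2.4 TeV [5]. The largest value we know of in a 422 model is 3.2 TeV, obtained recently without any Yukawa condition [6]. Gluino coannihilation itself works up to 7–8 TeV [7, 8], and a scan cannot decide whether QYU forbids the heavier solutions. The Higgsino solutions also need a new look, since the LZ limit [9] now requires heavy gauginos [10].

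We answer both questions analytically. Our main result is an existence theorem that covers a five-dimensional region of low-energy parameters. It contains NLSP gluinos more than twice as heavy as those of Ref. [4], and Higgsino DM well below the LZ limit. The integrated form of the renormalization group equations (RGEs) that we use is known [11], as is the suppression of threshold corrections by heavy scalars [12]. The new step is to turn these into inequalities that hold for all $0\le C\le0.2$ and force a solution to exist. No spectrum generator is used.

Section 2 defines the model and the approximations. Section 3 proves the theorem and estimates the Higgs boson mass. Section 4 treats DM and gives three sample points, and Section 5 concludes.

## 2 Quasi-Yukawa Unification, Fundamental Parameters, Evolution Equations and Inputs

We use the boundary conditions of Ref. [4]. At $M_{\rm GUT}$,

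$$y_t:y_b:y_\tau=(1+C):(1-C):(1+3C),\qquad |C|\le0.2, \tag{2.1}$$

$$m_Q^2=m_L^2=m_{\tilde L}^2,\qquad m_U^2=m_D^2=m_E^2=x_{LR}^2m_{\tilde L}^2,\qquad M_1=\tfrac35y_{LR}M_{2L}+\tfrac25M_3 . \tag{2.2}$$

The Higgs soft masses are free and the trilinear coupling $A_0$ is universal. The first two families may have their own $m_{\tilde L}$. Below $M_{\rm GUT}$ the theory is the MSSM.

We run between $Q_0=10$ TeV and $M_{\rm GUT}=10^{16}$ GeV with the variable $s=\ln(Q/Q_0)/8\pi^2$, so that $0\le s\le T=0.35$. For $i=t,b,\tau$ let $Y_i=y_i^2$, and for the third family define

$$X_t=m_Q^2+m_U^2+m_{H_u}^2,\quad X_b=m_Q^2+m_D^2+m_{H_d}^2,\quad X_\tau=m_L^2+m_E^2+m_{H_d}^2 .$$

The one-loop RGEs are [13]

$$\begin{aligned}
Y_i'&=Y_i\Big(\sum_jK_{ij}Y_j-\sum_ac_{ia}g_a^2\Big),\\
A_i'&=\sum_jK_{ij}Y_jA_j+\sum_ac_{ia}g_a^2M_a,\\
(m_\phi^2)'&=\sum_in_{\phi i}Y_i(X_i+A_i^2)-4\sum_aC_a(\phi)g_a^2M_a^2+\tfrac35q_\phi g_1^2S,
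\end{aligned}\tag{2.3}$$

$$K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

Here $C_a$ is the quadratic Casimir, $q_\phi$ is the hypercharge and $S={\rm Tr}\,(q\,m^2)$. For $\phi=Q,U,D,L,E,H_u,H_d$ the vectors $n_\phi$ are $(1,1,0)$, $(2,0,0)$, $(0,2,0)$, $(0,0,1)$, $(0,0,2)$, $(3,0,0)$ and $(0,3,1)$. The gauge couplings obey $g_a^{-2}(s)=g_a^{-2}(0)-b_as$ with $b=(33/5,1,-3)$, while $M_a\propto g_a^2$ and $S\propto g_1^2$.

Our inputs are rounded values of the Standard Model (SM) couplings at $Q_0$ (cf. Refs. [14, 15]):

$$g_a^{-2}=(4.45,\ 2.54,\ 1.10),\qquad y_t^{\rm SM}=0.77,\quad y_b^{\rm SM}=0.0121,\quad y_\tau^{\rm SM}=0.0102 . \tag{2.4}$$

They give $g_a^{-2}(T)=(2.14,\ 2.19,\ 2.15)$. From now on, outside integrals and differential equations, masses and couplings without an argument are taken at $s=0$. Integrated quantities without an argument are taken at $s=T$.

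Define

$$\Gamma_i(s)=\sum_a\frac{c_{ia}}{b_a}\ln\frac{g_a^2(s)}{g_a^2(0)},\qquad f_i=\int_0^Te^{-\Gamma_i(s)}ds,\qquad F_i=e^{\Gamma_i}f_i .$$

The constants we need are listed below. A five-point quadrature suffices for the $f_i$, and the other integrals are elementary.

$$\begin{gathered}
\Gamma_{t,b,\tau}=1.732,\ 1.688,\ 0.644,\qquad f_t=0.1575,\quad F_b=0.864,\quad F_\tau=0.500,\\
\int_0^Tg_a^2M_a\,ds=(0.164,\ 0.160,\ 0.163)\,M_a,\qquad \int_0^Tg_a^2M_a^2\,ds=(0.252,\ 0.173,\ 0.123)\,M_a^2 .
\end{gathered}\tag{2.5}$$

We work at large $\tan\beta$, set $\sin\beta=1$ and neglect $m_Z^2$ next to the soft masses. Radiative electroweak symmetry breaking (REWSB) and the matching to the SM then read

$$m_{H_u}^2=-\mu^2,\quad m_{H_d}^2=m_A^2-\mu^2,\qquad y_t=y_t^{\rm SM},\quad y_{b,\tau}^{\rm SM}=y_{b,\tau}(\cos\beta+\epsilon_{b,\tau}). \tag{2.6}$$

The $\tan\beta$-enhanced corrections are [16]

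$$\begin{aligned}
\frac{16\pi^2\epsilon_b}{\mu}={}&\tfrac83g_3^2M_3\Phi(m_Q^2,m_D^2,M_3^2)+Y_tA_t\Phi(m_Q^2,m_U^2,\mu^2)-\tfrac32g_2^2M_2\Phi(m_Q^2,M_2^2,\mu^2)\\
&-g'^2M_1\big[\tfrac19\Phi(m_Q^2,m_D^2,M_1^2)+\tfrac16\Phi(m_Q^2,M_1^2,\mu^2)+\tfrac13\Phi(m_D^2,M_1^2,\mu^2)\big],\\
\frac{16\pi^2\epsilon_\tau}{\mu}={}&-\tfrac32g_2^2M_2\Phi(m_L^2,M_2^2,\mu^2)\\
&+g'^2M_1\big[\Phi(m_L^2,m_E^2,M_1^2)+\tfrac12\Phi(m_L^2,M_1^2,\mu^2)-\Phi(m_E^2,M_1^2,\mu^2)\big],
\end{aligned}\tag{2.7}$$

where $g'^2=\frac35g_1^2$ and

$$\Phi(a,b,c)=\int_0^\infty\frac{x\,dx}{(x+a)(x+b)(x+c)} .$$

The $\tau$ mass fixes $\cos\beta$. The bottom mass is then correct if and only if

$$R\equiv\frac{y_b^{\rm SM}}{y_\tau^{\rm SM}}\,\frac{y_\tau}{y_b}\qquad\text{equals}\qquad R_{\rm th}\equiv1+\frac{y_\tau}{y_\tau^{\rm SM}}(\epsilon_b-\epsilon_\tau). \tag{2.8}$$

## 3 QYU and the Mass Spectrum

**Theorem 1.** *Let $M\gg m_Z$, and choose any values at $Q_0$ with*

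$$0<\mu,\ M_2,\ M_3,\ m_A\le M,\qquad |M_1|\le M .$$

*Then Eqs. (2.1)–(2.7) have a solution with these five values and with $0<C<0.2$. It has $A_0=0$, positive sfermion squared masses at $M_{\rm GUT}$, $m_Q=2M$, $m_U=4M$ and $\tan\beta>39$. All its sfermion mass parameters at $Q_0$ exceed $1.3M$.*

All six benchmark points of Ref. [4] have these signs of $\mu$, $M_2$ and $M_3$. Eq. (2.1) holds exactly here, whereas the scan allowed about 10% disagreement among the three determinations of $C$.

The gaugino masses are obtained by choosing

$$M_{2L}=1.16M_2,\qquad M_3(T)=0.51M_3,\qquad y_{LR}=\frac{2.99M_1-0.29M_3}{M_2}. \tag{3.1}$$

The rest of the proof has three steps. We bound the Yukawa couplings, solve for the scalar masses, and show that $R-R_{\rm th}$ changes sign between $C=0$ and $C=0.2$. We use units with $M=1$.

**Step 1: Yukawa couplings.** Let $0\le C\le0.2$ and $I_i(s)=\int_0^sY_i\,ds'$. From Eq. (2.3),

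$$[\ln(Y_b/Y_t)]'=5(Y_b-Y_t)+Y_\tau+\tfrac25g_1^2,$$

which is positive wherever $Y_b=Y_t$. Since $Y_b(T)\le Y_t(T)$, running down preserves $Y_b\le Y_t$.

The top equation can be written as $(e^{-\Gamma_t}/Y_t)'=-(6+Y_b/Y_t)e^{-\Gamma_t}$. Hence

$$6f_t\le\frac1{Y_t(0)}-\frac{e^{-\Gamma_t}}{Y_t(T)}\le7f_t . \tag{3.2}$$

For every $C$, this gives $y_t<0.77$ when $Y_t(T)=0.238$ and $y_t>0.77$ when $Y_t(T)=0.304$. If a continuous function on a rectangle has opposite signs on two opposite edges, its zero set contains a connected subset joining the other two edges. The rectangle

$$0\le C\le0.2,\qquad 0.238\le Y_t(T)\le0.304$$

therefore contains a connected set $\mathcal C$ that joins $C=0$ to $C=0.2$ and on which $y_t=0.77$. We work on $\mathcal C$ from now on.

The RGEs integrate to

$$Y_i(s)=Y_i(0)\exp\Big[-\Gamma_i(s)+\sum_jK_{ij}I_j(s)\Big]. \tag{3.3}$$

For $i=t$ we use $Y_t=I_t'$ and $0\le I_b(s)\le I_t(s)$, and integrate once more. This gives $1-e^{-6I_t}\ge6Y_t(0)f_t$ and $1-e^{-7I_t}\le7Y_t(0)f_t$, so

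$$0.136\le I_t\le0.152,\qquad I_b\le I_t . \tag{3.4}$$

Next define

$$\rho_i=\int_0^TY_i\,e^{K_{ii}[I_i(T)-I_i(s)]}ds=\frac{e^{K_{ii}I_i}-1}{K_{ii}} .$$

Expressing $Y_i(s)$ through $Y_i(T)$ with Eq. (3.3) gives

$$Y_i(T)F_i\exp\Big(-\sum_{j\ne i}K_{ij}I_j\Big)\le\rho_i\le Y_i(T)F_i . \tag{3.5}$$

Eq. (2.1) implies $Y_t(T)\le Y_\tau(T)\le\frac{16}9Y_t(T)$. With Eqs. (3.4) and (3.5) we find, everywhere on $\mathcal C$,

$$0.21\le\rho_t\le0.25,\qquad \rho_b\le0.25,\qquad \rho_\tau\le0.271,\qquad I_\tau\le0.184 . \tag{3.6}$$

Eq. (3.3) also gives $Y_\tau(0)=Y_\tau(T)e^{\Gamma_\tau-3I_b}/(1+4\rho_\tau)$. By Eq. (3.5), this lies between $e^{-3I_b}$ and $1$ times $Y_\tau(T)e^{\Gamma_\tau}/[1+4F_\tau Y_\tau(T)]$. Therefore

$$43\le y_\tau/y_\tau^{\rm SM}\le69,\qquad\text{and}\qquad y_\tau/y_\tau^{\rm SM}\le59\ \text{ at }C=0 . \tag{3.7}$$

The ratio of the $\tau$ and $b$ equations in Eq. (3.3) yields

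$$\ln R=-0.351+\ln\frac{1+3C}{1-C}+\frac12\,(I_t+3I_b-3I_\tau). \tag{3.8}$$

At $C=0$ we have $Y_\tau(T)=Y_t(T)\ge0.1048\,e^{6I_t+I_b}$. Eq. (3.5) then gives $\rho_\tau\ge0.0524\,e^{4I_t}$, so $I_\tau\ge0.077$.

At $C=0.2$ we have $Y_b(T)=\frac49Y_t(T)$. Eq. (3.5) then gives $0.0653\le\rho_b\le0.117$, so $I_b\ge0.055$.

Inserting these bounds in Eq. (3.8),

$$R<0.86\ \text{ at }C=0,\qquad R>1.24\ \text{ at }C=0.2 . \tag{3.9}$$

**Step 2: soft terms.** With $A_0=0$,

$$A_i(s)=-\int_s^Te^{-K_{ii}[I_i(s')-I_i(s)]}\Big[\sum_ac_{ia}g_a^2M_a+\sum_{j\ne i}K_{ij}Y_jA_j\Big]ds' . \tag{3.10}$$

Let $a_i^\pm=\max_s[\pm A_i(s)]\ge0$. The exponential is at most one, and only $M_1$ can be negative. Hence

$$a_i^\pm\le e_i^\pm+\sum_{j\ne i}K_{ij}I_j\,a_j^\mp,\qquad e^-=(1.50,\ 1.43,\ 0.78),\quad e^+=(0.15,\ 0.08,\ 0.30).$$

Substituting the $t$ and $\tau$ inequalities into the $b$ inequality gives $a_b^-\le1.69$ and $a_b^+\le0.51$. At every scale, therefore,

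$$-1.58\le A_t\le0.41,\qquad A_i^2\le h_i,\quad h=(2.5,\ 2.9,\ 1.2). \tag{3.11}$$

Now let $J_i(s)=\int_0^sY_i(X_i+A_i^2)\,ds'$. The scalar RGEs integrate to

$$m_\phi^2=m_\phi^2(T)+\gamma_\phi-\sum_in_{\phi i}J_i+q_\phi\,p, \tag{3.12}$$

with

$$\begin{gathered}
\gamma_Q=0.017M_1^2+0.518M_2^2+0.656M_3^2,\qquad \gamma_U=0.269M_1^2+0.656M_3^2,\\
\gamma_D=0.067M_1^2+0.656M_3^2,\qquad \gamma_L=\gamma_{H_{u,d}}=0.151M_1^2+0.518M_2^2,\qquad \gamma_E=0.604M_1^2 .
\end{gathered}$$

By Eq. (2.2) the sfermions cancel in $S(T)$, so $p=0.0472\,[m_{H_d}^2(T)-m_{H_u}^2(T)]$. Eqs. (2.6) and (3.12) turn this into

$$p=0.0495\,(m_A^2-3J_t+3J_b+J_\tau).$$

We fix $m_Q^2=4$ and $m_U^2=16$. The three scalar relations in Eq. (2.2) are then equivalent to

$$\begin{aligned}
m_D^2&=16+1.85J_t-1.85J_b+0.05J_\tau+r_D,&\quad -0.21&\le r_D\le0.05,\\
m_L^2&=4+1.10J_t+0.90J_b-1.03J_\tau+r_L,& -0.69&\le r_L\le0.14,\\
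m_E^2&=16+1.75J_t+0.25J_b-1.92J_\tau+r_E,& -0.66&\le r_E\le0.42 .
\end{aligned}\tag{3.13}$$

The $r_\phi$ collect the terms in $M_1^2$, $M_3^2$ and $m_A^2$. The $J_i$ solve

$$J_i'=Y_i\Big[X_i(0)-\gamma_i(s)+A_i^2+\sum_jK_{ij}J_j\Big], \tag{3.14}$$

where $\gamma_i(s)=2\sum_ac_{ia}\int_0^sg_a^2M_a^2\,ds'$ lies between $0$ and $2.8$. They are affine functions of the $X_i(0)$, so Eq. (3.13) is a linear system for $(m_D^2,m_L^2,m_E^2)$.

We first bound any solution that lies in the open region $\Omega$ defined by $X_b(0),X_\tau(0)>2.8$. Since $19\le X_t(0)\le20$, all sources in Eq. (3.14) are positive there, and the $J_i(s)$ increase. An integrating factor for the diagonal term gives

$$\rho_i\,[X_i(0)-2.8]\le J_i\le\rho_i\Big[X_i(0)+h_i+\sum_{j\ne i}K_{ij}J_j\Big]. \tag{3.15}$$

In particular $J_t\ge3.4$. We have $X_b(0)\le5+m_D^2$ and $X_\tau(0)\le1+m_L^2+m_E^2$. Set $W=24+2.85J_t$. Eqs. (3.6), (3.13) and (3.15) give

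$$J_b\le0.25\,(W-1.85J_b+1.05J_\tau),\qquad J_\tau\le0.271\,(W+4.15J_b-2.95J_\tau).$$

Hence

$$J_b\le0.171\,(W+1.05J_\tau),\qquad J_\tau\le0.151\,(W+4.15J_b),\qquad J_b\le0.224\,W . \tag{3.16}$$

In Eq. (3.13) we eliminate first $J_\tau$ and then $J_b$, dropping either one when its coefficient is positive:

$$\begin{aligned}
m_D^2&\ge5.8+0.66J_t>8,\\
m_L^2&\ge-0.44+0.65J_t>1.75,\\
m_E^2&\ge3.2+0.31J_t>4 .
\end{aligned}\tag{3.17}$$

The slack in these bounds exceeds the effect of rounding the coefficients in Eq. (3.13). At $C=0.2$ we may use $\rho_b\le0.117$ instead. This gives $J_b\le0.121W$ and

$$m_D^2>14\ \text{ at }C=0.2 . \tag{3.18}$$

Eq. (3.15) also gives $J_t\le0.25\,(22.5+0.224W)$, so $J_t<8.3$, $J_b<10.7$ and $J_\tau<14$. Eq. (3.17) gives $X_b(0)>11$ and $X_\tau(0)>4.75$. All solutions in $\Omega$ thus lie in one compact subset of $\Omega$.

To show that a solution exists, multiply $Y_b$ and $Y_\tau$ in Eq. (3.14) by $\eta\in[0,1]$. This only lowers $\rho_b$ and $\rho_\tau$, so the same compact set serves for all $\eta$. Consider the set of $\eta$ for which there is a solution in $\Omega$.

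- It contains $\eta=0$, where $J_b=J_\tau=0$ and Eq. (3.13) gives the solution explicitly.
- It is closed, by compactness.
- It is open. A singular system with a solution in $\Omega$ would have a whole line of solutions, and this line would leave the compact set while still inside $\Omega$. So the system is nonsingular, and its solution varies continuously with $\eta$.

The set is therefore all of $[0,1]$. At each point of $\mathcal C$, Eq. (3.13) has a unique solution, which obeys Eq. (3.17) and is continuous along $\mathcal C$.

The bounds on the $J_i$ imply $|p|<2.4$. Eq. (3.12) then gives $m_{\tilde L}^2>5$ and $x_{LR}^2m_{\tilde L}^2>20$ at $M_{\rm GUT}$. We give the first two families these or larger masses, so their squared masses at $Q_0$ exceed $3$.

**Step 3: threshold corrections.** The function $\Phi$ is positive and decreases in each argument. We need three further properties, for $0<m,\mu\le1\le a,b$.

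(i) $m\,\Phi(a,b,m^2)\le\Phi(a,b,1)$. The derivative of the left side with respect to $m$ is

$$\int_0^\infty\frac{x\,(x-m^2)\,dx}{(x+a)(x+b)(x+m^2)^2}.$$

Map the region $x<m^2$ onto $x>m^2$ by $x\to m^4/x$. Since $m^4+ax\ge m^2(x+a)$ there, and likewise for $b$, the positive part of the integrand dominates point by point.

(ii) $\mu m\,\Phi(a,m^2,\mu^2)\le\Phi(a/\mu m,1,1)\le\Phi(a,1,1)$. This follows from $(x+m^2)(x+\mu^2)\ge(x+\mu m)^2$ and rescaling $x$.

(iii) For $a<b$, $\mu m\,[\Phi(a,m^2,\mu^2)-\Phi(b,m^2,\mu^2)]\le\frac14\ln(b/a)$. This follows from $(x+m^2)(x+\mu^2)\ge4\mu mx$.

The closed forms are

$$\Phi(a,b,1)=\frac1{a-b}\Big[\frac{a\ln a}{a-1}-\frac{b\ln b}{b-1}\Big],\qquad \Phi(a,1,1)=\frac{a\ln a-a+1}{(a-1)^2}.$$

With Eqs. (3.11), (3.17) and (3.18), the contributions to $16\pi^2(\epsilon_b-\epsilon_\tau)$ are bounded as follows.

| Loop | Lower bound | Upper bound at $C=0.2$ |
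|---|---|---|
| gluino | $0$ | $\frac83g_3^2\,\Phi(4,14,1)<0.243$ |
| Higgsino | $-1.58\,Y_t\,\Phi(4,16,1)>-0.088$ | $0.41\,Y_t\,\Phi(4,16,1)<0.023$ |
| Wino | $-\frac32g_2^2\,\Phi(4,1,1)>-0.168$ | $\frac38g_2^2\ln(4/1.75)<0.123$ |
| Bino | $-0.078$ | $0.078$ |
| Sum | $-0.334$ | $0.467$ |

Five of the six Bino terms have the same sign, and their total magnitude is at most

$$g'^2\big[\tfrac19\Phi(4,8,1)+\tfrac16\Phi(4,1,1)+\tfrac13\Phi(8,1,1)+\Phi(1.75,4,1)+\tfrac12\Phi(1.75,1,1)\big]<0.078 .$$

The sixth has the opposite sign and is at most $g'^2\Phi(4,1,1)<0.039$.

Eqs. (2.8) and (3.7) now give

$$R_{\rm th}>0.87\ \text{ at }C=0,\qquad R_{\rm th}<1.21\ \text{ at }C=0.2 . \tag{3.19}$$

By Eq. (3.9), the continuous function $R-R_{\rm th}$ is negative at $C=0$ and positive at $C=0.2$. Since $\mathcal C$ is connected, it vanishes at a point with $0<C<0.2$.

The same loop bounds give $-0.302<16\pi^2\epsilon_\tau<0.061$. Hence $\cos\beta=y_\tau^{\rm SM}/y_\tau-\epsilon_\tau$ lies between $0.014$ and $0.0252$, and $\tan\beta>39$. This completes the proof. ∎

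The remainder of this section contains estimates, which are not part of the theorem.

Two-loop running and the threshold corrections not enhanced by $\tan\beta$ should change $R$ by a few percent. By Eq. (3.8), a 3% change moves $C$ by about 0.01. As a check, the two-loop calculation of Ref. [15] gives $y_\tau/y_b=1.350\pm0.016$ at the unification scale, for $\tan\beta=50$, matching at 10 TeV and no thresholds. This ratio corresponds to $C\simeq0.08$, near the middle of our interval.

The Higgs boson mass fixes the scale $M$. For $V=\lambda|H|^4$, the leading stop corrections give [17]

$$\lambda(Q_0)\simeq\frac{g_2^2+g'^2}8+\frac{3Y_t}{16\pi^2}\left[\Big(Y_t-\frac{g_2^2+g'^2}4\Big)\ln\frac{m_Qm_U}{Q_0^2}+\frac{Y_tA_t^2}{m_Qm_U}\right]. \tag{3.20}$$

Keeping the exponential in Eq. (3.10) gives $|A_t|\lesssim M$, so the mixing term is below $10^{-3}$. The other terms are $0.066+0.0052\ln(8M^2/Q_0^2)$.

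The measured $m_h=125.2$ GeV corresponds to $\lambda(Q_0)\simeq0.069$, and a shift of $10^{-3}$ in $\lambda(Q_0)$ moves $m_h$ by about 0.4 GeV. We obtain $m_h\simeq125.6$, $126.3$ and $126.7$ GeV for $M=5$, $6$ and $6.6$ TeV, with an uncertainty of about 1 GeV. These central values lie in the 123–127 GeV window used in Ref. [4].

## 4 DM Implications of QYU

By Theorem 1, the neutralino and gluino masses can be chosen to suit DM without spoiling QYU. We first need the scattering cross-section.

With $s_{2\beta}=\sin2\beta$, the characteristic polynomial of the tree-level neutralino mass matrix is

$$(M_1-z)(M_2-z)(z^2-\mu^2)\,[1-m_Z^2P(z)H(z)],$$

$$P(z)=\frac{s_W^2}{M_1-z}+\frac{c_W^2}{M_2-z},\qquad H(z)=\frac{z+\mu s_{2\beta}}{\mu^2-z^2}. \tag{4.1}$$

The LSP couples to the light Higgs boson through $\partial m_\chi/\partial v$ [18]. Differentiating $m_Z^2PH=1$ gives

$$d\equiv\frac12\left|\frac{\partial m_\chi}{\partial\ln v}\right|=\left|\frac{P'}{P}+\frac{H'}{H}\right|^{-1}.$$

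For a nearly pure state one pole dominates, and $d$ equals the shift of the LSP mass caused by mixing. Thus $d\simeq\mu-m_\chi$ for a Higgsino and $d\simeq s_W^2m_Z^2|H(M_1)|$ for a Bino.

Light Higgs exchange, with $v=246$ GeV and nucleon coupling $f_N=0.30$, gives

$$\sigma_{\rm SI}=\frac{4m_N^4f_N^2\,d^2}{\pi v^4m_h^4}\simeq3.8\times10^{-47}\,{\rm cm}^2\,\Big(\frac d{\rm GeV}\Big)^2 . \tag{4.2}$$

We compare this with the LZ limit, approximately $3\times10^{-47}\,{\rm cm}^2\,(m_\chi/{\rm TeV})$ [9, 10]. Numerical values below use $s_W^2=0.23$ and $\tan\beta=53$, and depend only weakly on $\tan\beta$.

**NLSP gluino.** For a Bino LSP of up to 7–8 TeV, there is a gluino-Bino mass splitting, at most of order 100 GeV, that gives the observed relic abundance [7, 8]. This holds for heavy squarks of up to order 100 TeV, above which the two species fall out of chemical equilibrium.

We set $M_1=m_\chi$, place $M_3$ on this coannihilation strip, and take $\mu=M_2=M$ with $m_A$ away from $2m_\chi$. We use $M=5$ TeV for $m_\chi\le4$ TeV and $M=6.6$ TeV for $4<m_\chi\le6$ TeV. Theorem 1 supplies a QYU solution for each choice. The gluino is the NLSP, since all sfermions are heavier than $M$.

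For fixed $M$ the ratio $\sigma_{\rm SI}/m_\chi$ grows with $m_\chi$ over this range, and Table 1 shows that it is below the LZ limit at both endpoints. The NLSP gluino range of Ref. [4] therefore extends to

$$1.3\ {\rm TeV}\lesssim m_{\tilde g}\lesssim6\ {\rm TeV}. \tag{4.3}$$

We stop at 6 TeV to keep $m_h$ inside its window and the Wino and Higgsinos 10% above the LSP. This also leaves room below the end of the strip for the effect of these states, and of squark exchange, on the annihilation rate. Most of the range in Eq. (4.3) is beyond the LHC. Its upper end is close to the projected reach of a 100 TeV collider [19].

**Higgsino DM.** Martin showed, at leading order in $m_Z$, that opposite signs of $M_1$ and $M_2$ can suppress the coupling of a Higgsino LSP but cannot cancel it [10]. He located the minimum near the point where the two neutral Higgsinos are degenerate, and derived mass limits for gauginos of equal sign. Opposite signs have also been used to obtain inelastic scattering [20]. The following statement gives the allowed region for either sign of $M_1$, to all orders in $m_Z$ at tree level.

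**Theorem 2.** *Let $M_2>\mu$, $|M_1|>\mu$ and $\mu s_{2\beta}<m<\mu$. Define*

$$\alpha_\pm=\frac{\mu^2-m^2}{m_Z^2\,(m\pm\mu s_{2\beta})},\qquad u=\frac{c_W^2}{M_2-m}-\alpha_+,\qquad w=\frac{c_W^2}{M_2+m}+\alpha_- .$$

*Then $m_\chi\ge m$ if and only if*

$$\frac{s_W^2}{M_1-m}\le-u\qquad\text{and}\qquad\frac{s_W^2}{M_1+m}\ge-w . \tag{4.4}$$

*For $u>0$ this is equivalent to*

$$M_1<0,\qquad m+\frac{s_W^2}w\le|M_1|\le\frac{s_W^2}u-m, \tag{4.5}$$

*which requires $s_W^2\,(1/u-1/w)\ge2m$.*

*Proof.* The eigenvalues in $(-\mu,\mu)$ are the solutions of $m_Z^2PH=1$. Both $P$ and $H$ increase strictly on this interval, and $H$ vanishes at $z_0=-\mu s_{2\beta}$, which lies in $(-m,m)$. Moving away from $z_0$ in either direction, the product $PH$ therefore increases strictly once it is positive. So there is no eigenvalue in $(-m,m)$ if and only if $m_Z^2PH\le1$ at $z=\pm m$. These conditions read $P(m)\le\alpha_+$ and $-P(-m)\le\alpha_-$, which is Eq. (4.4). For $u>0$ the first one forces $M_1<0$, and solving both for $|M_1|$ gives Eq. (4.5). ∎

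A thermal Higgsino has $\mu\simeq1.1$ TeV. The LZ limit and Eq. (4.2) then require $\mu-m_\chi\le0.93$ GeV, so $\alpha_+=0.216\ {\rm TeV}^{-1}$ and $\alpha_-=0.233\ {\rm TeV}^{-1}$. Theorem 2 has three consequences.

- No value of $M_1$ is allowed for $M_2\lesssim3.7$ TeV. The window opens at $M_1\simeq-1.7$ TeV.
- Positive $M_1$ requires $M_2\gtrsim4.7$ TeV.
- The range $M_{2L}\le5$ TeV scanned in Ref. [4] corresponds to $M_2\le4.3$ TeV. There only $M_1<0$ survives, and $\sigma_{\rm SI}\gtrsim1.8\times10^{-47}\,{\rm cm}^2$. Improving the limit by a factor of two would test all the nearly pure thermal Higgsinos in that range.

These numbers neglect electroweak loops and heavy Higgs exchange, and they depend on $f_N$. For the Higgsino benchmark of Ref. [4] (Point 6) we find $d=1.55$ GeV and $\sigma_{\rm SI}\simeq9\times10^{-47}\,{\rm cm}^2$, above the LZ limit. That paper lists $2.8\times10^{-47}\,{\rm cm}^2$, and we have not traced the difference. Theorem 2 concerns only the mass shift and is independent of this normalization.

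Theorem 1 provides QYU solutions well inside the allowed region. Point C in Table 1 has $d=0.40$ GeV, which puts $\sigma_{\rm SI}$ five times below the limit. At tree level its second neutralino and its chargino are heavier than the LSP by 0.18 and 0.16 GeV. The LSP is therefore neutral, and inelastic scattering is closed.

| | Point A | Point B | Point C |
|---|---|---|---|
| $M=M_2=m_A$ | 5.0 | 6.6 | 6.0 |
| $M_1$ | 4.0 | 6.0 | −2.5 |
| $M_3$ | ≃ 4.0 | ≃ 6.0 | 4.0 |
| $\mu$ | 5.0 | 6.6 | 1.1 |
| $m_Q,\ m_U$ | 10, 20 | 13.2, 26.4 | 12, 24 |
| $M_{2L},\ M_3$ at $M_{\rm GUT}$ | 5.8, 2.0 | 7.7, 3.1 | 7.0, 2.0 |
| $y_{LR}$ | 2.2 | 2.5 | −1.4 |
| Estimated $m_h$ (GeV) | 125.6 | 126.7 | 126.3 |
| $\sigma_{\rm SI}$ ($10^{-47}\,{\rm cm}^2$) | 3.0 | 9.6 | 0.6 |
| LZ limit ($10^{-47}\,{\rm cm}^2$) | 12 | 18 | 3.3 |

**Table 1.** Sample points evaluated from Eqs. (3.1), (3.20) and (4.2), with masses in TeV unless stated otherwise. Points A and B have a Bino LSP and an NLSP gluino on the coannihilation strip. Point C has a thermal Higgsino LSP. For each point, Theorem 1 guarantees a value of $C$ in $(0,0.2)$ and suitable scalar masses at $M_{\rm GUT}$.

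## 5 Conclusion

We have proved, at one loop, that the 422 model realizes third family QYU for any $M_1$ and any positive $M_2$, $M_3$, $\mu$ and $m_A$. It is enough for the stop masses to be two and four times a common upper bound on these parameters. The upper end of the 1.3–2.5 TeV NLSP gluino window is therefore not a consequence of QYU. The solutions continue to about 6 TeV, compared with 3.2 TeV in recent 422 scans that impose no Yukawa condition. Thermal Higgsino DM also survives, in the region given by Theorem 2.

The two theorems hold within the stated approximations. The endpoint of 6 TeV relies in addition on published relic density calculations and on our estimate of $m_h$, which there lies about 1.5 GeV above the measured value. We have not computed the vacuum lifetime or rare $B$ decays, although we expect the latter to be close to their SM rates for the heavy scalars of Table 1. Negative $M_3$ and the NLSP stop and stau solutions are not covered by our argument.

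## References

[1] J. C. Pati and A. Salam, Phys. Rev. D 10 (1974) 275.

[2] B. Ananthanarayan, G. Lazarides and Q. Shafi, Phys. Rev. D 44 (1991) 1613.

[3] M. E. Gómez, G. Lazarides and C. Pallis, hep-ph/0203131; S. Dar, I. Gogoladze, Q. Shafi and C. S. Ün, arXiv:1105.5122.

[4] Q. Shafi, A. Tiwari and C. S. Ün, arXiv:2302.02905.

[5] M. E. Gómez, Q. Shafi and C. S. Ün, arXiv:2002.07517.

[6] A. Muhammad, I. Khan, T. Li, S. Raza, M. Khan and Pirzada, arXiv:2603.24152.

[7] K. Harigaya, K. Kaneta and S. Matsumoto, arXiv:1403.0715.

[8] J. Ellis, F. Luo and K. A. Olive, arXiv:1503.07142; J. Ellis, J. L. Evans, F. Luo and K. A. Olive, arXiv:1510.03498.

[9] LZ Collaboration, arXiv:2410.17036.

[10] S. P. Martin, arXiv:2412.08958.

[11] E. G. Floratos and G. K. Leontaris, hep-ph/9503455; G. Auberson and G. Moultaka, hep-ph/9907204; D. Kazakov and G. Moultaka, hep-ph/9912271.

[12] K. Tobe and J. D. Wells, hep-ph/0301015; G. Elor, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1206.5301.

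[13] S. P. Martin, hep-ph/9709356.

[14] S. Antusch and V. Maurer, arXiv:1306.6879.

[15] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[16] L. J. Hall, R. Rattazzi and U. Sarid, hep-ph/9306309; M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, hep-ph/9402253; S. Antusch and M. Spinrath, arXiv:0804.0717.

[17] E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081. For the SM running see D. Buttazzo et al., arXiv:1307.3536.

[18] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.

[19] M. Low and L.-T. Wang, arXiv:1404.0682.

[20] X. Du and F. Wang, arXiv:2609.04163.
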